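\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbf U}
\newcommand{\E}{\mathbb E}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Tv}{\mathrm{TV}}
\DeclareMathOperator{\Ov}{Ov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\DT}{DT}

\title{Failure of Direct Products for Constant-Depth Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A direct product theorem for sampling asserts that if no sampler in a
class comes close to a distribution $\mu$, then the overlap of such
samplers with $\mu^{\otimes t}$ vanishes as $t$ grows. Chattopadhyay,
Goodman, and Zuckerman (ITCS~'22) proved one for read-once branching
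programs and asked for an analogue for $\AC$. Grier, Kane, Morris,
Ostuni, and Wu proved one for local samplers and raised the $\AC$
question again.

We show that the analogue is false. For every fixed integer $r\geq2$
there are $c>0$ and explicit flat distributions $\mu$ on $m$ bits with
two properties. Every circuit of constant depth $d$ and size
$2^{m^{c/d}}$ has overlap at most $1/r+o(1)$ with one copy of $\mu$.
Yet, for every $t\leq m^c$, a polynomial-size circuit of depth two has
overlap at least $1/r-o(1)$ with $\mu^{\otimes t}$. Thus polynomially
many independent copies can be no harder to sample than one.

Our sampler is a decision forest of logarithmic depth, and for forests
we prove that a polynomial delay is the worst that can happen. If an
$m$-bit distribution is $\delta$-far from all depth-$D$ forests, then its
$t$-th power has overlap at most $\exp(-\delta^4t/(6mD))$ with them.
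The previous theorem required nonadaptive samplers and had a rate
exponentially small in $mD$.

The counterexample combines power residue symbols in extension fields of
distinct prime degrees, random restrictions, and Weil's bound.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{sampler} is a map $Q:\bits^s\to\bits^m$ evaluated on a uniform
seed $\U_s$, whose length is not restricted. The complexity of
distributions~\cite{Vio12} asks how well a simple sampler can imitate a
given target distribution $\mu$. We measure this by the \emph{overlap}
\[
 \Ov(P,\mu)=\sum_\xi\min\{P(\xi),\mu(\xi)\}=1-\|P-\mu\|_{\Tv},
 \qquad P=Q(\U_s).
\]
Overlap plays the role of a success probability. Running a sampler of
overlap $\omega$ independently $t$ times gives overlap at least
$\omega^t$ with $\mu^{\otimes t}$. A direct product theorem says that
decay in $t$ is unavoidable, even when the $t$ copies are generated
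together from a common seed. We call each copy a \emph{block}, and $m$
the \emph{block length}.

\paragraph{From computing to sampling.}
For computing functions, $\AC$ has a direct product
theorem~\cite{IJKW10}. Its proof plants the given input among other
inputs whose answers are known, and uses those answers to decide whether
to trust the circuit. A sampler offers no place to plant anything. Every
seed bit may affect every block, and a reduction has no evident way to
hold some blocks fixed while drawing another one afresh.

\paragraph{Two models with a direct product theorem.}
Chattopadhyay, Goodman, and Zuckerman~\cite{CGZ22} proved the first
direct product theorem for sampling. If $\mu$ is $\delta$-far from all
read-once branching programs of a given width, then $\mu^{\otimes t}$ has
overlap $\exp(-\Omega_\delta(t))$ with such programs, whatever the block
length. Grier, Kane, Morris, Ostuni, and Wu~\cite[Theorem~2.11]{GKMOW25},
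building on~\cite{KOW24}, proved exponential decay for $D$-local
samplers, in which each output bit reads $D$ fixed seed bits. Their rate
is exponentially small in $mD$, which suffices when both parameters are
constant. They use it to amplify a separation between shallow quantum and
classical circuits.

\paragraph{The question for constant-depth circuits.}
Both papers ask for a similar theorem for $\AC$. See the open problems
in~\cite[Section~1]{GKMOW25}, which propose it as a tool for further
separations. A weak form of the desired statement is the following: if
$\mu$ is $\delta$-far from all small constant-depth circuits, then their
overlap with $\mu^{\otimes t}$ is at most $\varepsilon(\delta,t)$, where
$\varepsilon(\delta,t)\to0$ as $t\to\infty$.

\subsection{Our Results}

Even this weak form is false. Fix an integer $r\geq2$. There is $c>0$
such that, for infinitely many $m$, an explicit distribution $\mu$,
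uniform on a subset of $\bits^m$, satisfies
\begin{equation}
 \Ov\bigl(C(\U_s),\mu\bigr)\leq\frac1r+m^{-c}
 \label{eq:intro-hard}
\end{equation}
for every circuit $C$ of fixed depth $d$ and size at most $2^{m^{c/d}}$
(Theorem~\ref{thm:hard}). On the other hand, for every $t\leq m^c$, some
decision forest $Q$ of depth $O(\log m)$ satisfies
\begin{equation}
 \Ov\bigl(Q(\U_s),\mu^{\otimes t}\bigr)\geq\frac1r-m^{-c}
 \label{eq:intro-easy}
\end{equation}
(Theorem~\ref{thm:easy}). Such a forest is a depth-two circuit of
polynomial size. The best overlap therefore stays at $1/r\pm o(1)$ from
one copy up to $m^c$ copies (Corollary~\ref{cor:failure}). The statement
cannot be repaired by allowing a quasipolynomial loss in size or a
constant loss in depth. Nor does it help to assume that $\delta$ is a
constant close to one, since $r$ is arbitrary. For $t\geq m^c$, the
overlap is still at least $\exp(-O(t/m^c))$.

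Any exponential bound for $\AC$ must thus lose a power of the block
length in its exponent. For decision forests we show that such a loss is
enough. If every depth-$D$ forest is $\delta$-far from an $m$-bit
distribution $\mu$, then every depth-$D$ forest $Q$ satisfies
\begin{equation}
 \Ov\bigl(Q(\U_s),\mu^{\otimes t}\bigr)
 \leq\exp\left(-\frac{\delta^4t}{6mD}\right)
 \label{eq:intro-forest}
\end{equation}
(Theorem~\ref{thm:forest}). This also holds for local samplers and for
biased seeds. For forests of depth $D$ between a sufficiently large
multiple of $\log m$ and a small power of $m$, the worst-case number of
copies needed to halve a constant overlap is therefore $m^{\Theta(1)}$
(Corollary~\ref{cor:delay}). We do not determine whether general $\AC$
samplers obey a delayed bound like Eqn.~\eqref{eq:intro-forest}, which
takes effect only when $t$ exceeds a polynomial in $m$.

\subsection{Relation to Previous Work}

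\paragraph{Products and counterexamples.}
Some explicit distributions have vanishing overlap with
$\AC$~\cite{LV11,BIL12}. Byramji, Kane, Morris, and Ostuni~\cite{BKMO26}
obtain such distributions as products of input-output pairs derived from
a robust extractor. Their proof uses the extractor property, and not just
the hardness of one copy. In the other direction, Shaltiel~\cite{Sha03}
gave counterexamples to strong direct product statements for computation.
These exploit the larger budget granted for $t$ instances. In our
example, the circuit for $t$ copies is far smaller than the circuits that
fail on one copy.

\paragraph{Randomized encodings.}
Multiplying by a random square hides everything about a nonzero field
element except its quadratic character. This device appears in the
secure computation protocols of Feige, Kilian, and Naor~\cite{FKN94}.
Writing a sum as locally computable shares with telescoping masks is the
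locality construction of Applebaum, Ishai, and
Kushilevitz~\cite{AIK06}. Our sampler uses both. The new ingredient is a
polynomially large family of encodings, none of which can be simulated by
all the others together, tied by a single hidden relation.

\paragraph{Restrictions and character sums.}
The outline of our one-copy lower bound follows Viola~\cite{Vio14,Vio20}.
A restriction turns each output bit into a literal or a constant, and
hypercontractivity, used in this setting by Lovett and
Viola~\cite{LV11}, shows that enough entropy survives. We separate light
outcomes from heavy ones as in~\cite{CGZ22,BKMO26}. Applying Weil's bound
along lines is familiar from the affine extractors of Gabizon and
Raz~\cite{GR08}. The Fourier estimate for subset sums of many bases is in
the spirit of Alon, Linial, and Meshulam~\cite{ALM91}.

\paragraph{Entropy arguments for samplers.}
Viola's separator~\cite{Vio23} restricts the seed of a decision forest so
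that many outputs become almost pairwise independent. Our proof of
Eqn.~\eqref{eq:intro-forest} also restricts the seed. It reweights seeds
by the common mass of the sampler and the target, as Zhong~\cite{Zho26}
does for polynomial sources, and then conditions on a random number of
blocks, as in correlation rounding~\cite{RT12}.

\subsection{Proof Overview}

Take $r=2$. We use one field $K_j=\F_{q^j}$ for each prime $j$ in a large
set $J$, with quadratic character $\chi_j$. A sample from $\mu$ contains a
random label $i\in J$ and specifies an element $u_j\in K_j$ for every
$j$, subject to
\[
 \prod_{j\in J}\chi_j(u_j)=1.
\]
The element $u_i$ is given by a dense affine function of a long string
$x$, which makes it hard to control. Each other $u_j$ is given as a sum of
many shares. In this form a shallow circuit can randomize $u_j$ without
changing its character.

The product sampler draws one hidden element $w_j\in K_j$ for every $j$,
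in the dense form, and uses these elements in all blocks. A block with
label $i$ displays $w_i$ and randomizes the other $w_j$, preserving only
the product of their characters. With probability about $1/2$ we have
$\prod_j\chi_j(w_j)=1$, and then all blocks satisfy their constraints at
once. If the labels are distinct, each block displays a different hidden
element, so the blocks are also independent.

For the lower bound, a random restriction makes $(u_j)_{j\in J}$ an affine
function of the remaining seed bits. It is then nearly a mixture of
uniform distributions on lines over $\F_q$. On such a line,
$\prod_j\chi_j(u_j)$ is the quadratic character of a product of norm
polynomials. The factor from $K_i$ typically has a root of degree $i$
over $\F_q$. No other factor can share this root, because
$K_i\cap K_j=\F_q$. Weil's bound then shows that the constraint holds
with probability at most $1/2+o(1)$.

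\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the models and states the standard tools.
Section~\ref{sec:target} defines $\mu$ and constructs the product
sampler. Section~\ref{sec:lower} proves the one-copy lower bound and
completes the counterexample. Section~\ref{sec:forest} proves the direct
product theorem for decision forests.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Samplers and Overlap}

Circuits have AND and OR gates of unbounded fan-in over literals and
constants. Size is the number of gates. A \emph{decision forest of depth
$D$} computes each output bit by a decision tree of depth at most $D$.
With $N$ outputs, it is a depth-two circuit of size at most $N(2^D+1)$.

Applying the same map to two distributions cannot decrease their overlap.
Directly from the definition, for every event $A$,
\begin{equation}
 \Ov(P,M)\leq P(A)+M(A^c),
 \qquad
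 \Ov(P\otimes P',M\otimes M')\geq\Ov(P,M)\Ov(P',M').
 \label{eq:overlap}
\end{equation}

\subsection{Random Restrictions}

A \emph{$p$-random restriction} $\rho$ leaves each variable free with
probability $p$ and otherwise fixes it to a uniform bit, independently.
Write $\DT(f)$ for the decision-tree depth of $f$. The switching
lemma~\cite{Has86} gives an absolute constant $C_0\geq1$ such that
$\Pr[\DT(f|_\rho)\geq a]\leq(C_0pw)^a$ for every DNF or CNF $f$ of width
$w$. We use its usual iteration.

\begin{lemma}[Restrictions of a constant-depth circuit]
\label{lem:switching}
Let $f$ be a Boolean function with a circuit of depth $d$ and size $S$,
and let $\rho$ be a $p$-random restriction. For all integers $a,w\geq1$,
\[
 \Pr[\DT(f|_\rho)\geq a]\leq S2^{-w}+\bigl(p(2C_0w)^d\bigr)^a.
\]
\end{lemma}

\begin{proof}
We may assume $p(2C_0w)^d\leq1$. A gate whose inputs have decision-tree
depth at most $w$ is a DNF or CNF of width $w$. Apply $d-1$ successive
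restrictions of rate $1/(2C_0w)$, one for each layer below the output.
Except with probability $2^{-w}$ per gate, all these gates acquire
decision-tree depth at most $w$. Finish by applying the switching lemma
to the output gate with rate $p(2C_0w)^{d-1}$.
\end{proof}

Let $z,z'$ be independent uniform completions of one $p$-random
restriction. They form a $(1-p)$-correlated pair of uniform strings. The
small-set expansion theorem~\cite[Section~9.5]{OD14} states that every
set $B$ of density $\beta$ satisfies
\begin{equation}
 \Pr[z\in B,\ z'\in B]\leq\beta^{2/(2-p)}\leq\beta^{1+p/2}.
 \label{eq:sse}
\end{equation}

\subsection{Norms and Multiplicative Characters}

The norm from $\F_{q^j}$ to $\F_q$ is the multiplicative map
$N_j(u)=\prod_{a=0}^{j-1}u^{q^a}$. Nontrivial multiplicative characters
are extended by the value $0$ at zero. We use the following case of
Weil's bound~\cite[Theorem~5.41]{LN97}.

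\begin{theorem}[Weil]
\label{thm:weil}
Let $\psi$ be a nontrivial multiplicative character of $\F_q$. If a
nonzero $F\in\F_q[X]$ has a simple root in the algebraic closure, then
$\bigl|\sum_{\lambda\in\F_q}\psi(F(\lambda))\bigr|\leq(\deg F)\sqrt q$.
\end{theorem}

\subsection{Relative Entropy}

We write $\KL(P\Vert M)=\sum_\xi P(\xi)\ln(P(\xi)/M(\xi))$. We use the
chain rule, data processing, and Pinsker's inequality
$2\|P-M\|_{\Tv}^2\leq\KL(P\Vert M)$. If $P$ has marginals
$P_1,\ldots,P_t$, then subadditivity of entropy gives
\begin{equation}
 \sum_{i=1}^t\KL(P_i\Vert\mu)\leq\KL(P\Vert\mu^{\otimes t}).
 \label{eq:superadditive}
\end{equation}

\section{A Distribution Whose Copies Succeed Together}
\label{sec:target}

\subsection{The Target Distribution}
\label{sec:definition}

Fix $r\geq2$, and let $n$ be sufficiently large in terms of $r$. By the
prime number theorem for arithmetic progressions, we may choose
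\begin{itemize}
\item a prime $q\equiv1\pmod r$ with $n^5\leq q\leq2n^5$, and
\item a set $J$ of primes in $(n,2n]$ such that $|J|$ is a power of two
 and $|J|\geq n^{3/4}$.
\end{itemize}
We make no attempt to optimize exponents. Put
\[
 \kappa=r+40,\qquad k=n^\kappa,\qquad \ell=kn^{r+1},\qquad
 R=\sum_{j\in J}j\leq2n^2.
\]

\paragraph{Fields and characters.}
For $j\in J$ let $K_j=\F_{q^j}$, inside a common algebraic closure, and
fix an $\F_q$-basis of $K_j$. Let $\chi$ be a multiplicative character of
$\F_q$ of order $r$, and put $\chi_j=\chi\circ N_j$. Fix a primitive
complex $r$-th root of unity $\zeta$. On $\F_q$ we have $\chi_j=\chi^j$,
and $j$ is coprime to $r$. Hence some $\gamma_j\in\F_q^*$ has
$\chi_j(\gamma_j)=\zeta$. In particular, $\chi_j$ has order $r$, and its
kernel is the group of $r$-th powers in $K_j^*$. Define
\[
 W=\bigoplus_{j\in J}K_j\cong\F_q^R,
 \qquad
 \Psi(u)=\prod_{j\in J}\chi_j(u_j)\quad(u\in W).
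\]

For each $j$, choose $a_{j,1},\ldots,a_{j,k}\in K_j$ such that any
$\Delta=\lfloor n/\kappa\rfloor$ of them are linearly independent over
$\F_q$. To do so, take distinct
$\alpha_1,\ldots,\alpha_k\in\F_{q^\kappa}$, write each Vandermonde vector
$(1,\alpha_g,\ldots,\alpha_g^{\Delta-1})$ in $\kappa\Delta\leq n$
coordinates over $\F_q$, and pad with zeros to length $j$. For
$x\in\bits^k$, put $A_jx=\sum_gx_ga_{j,g}$.

\paragraph{The constraint.}
Consider triples $\xi=(i,x,y)$ consisting of a \emph{label} $i\in J$, a
string $x\in\bits^k$, and \emph{shares} $y_{j,h}\in K_j$ for $j\in J$ and
$1\leq h\leq\ell$. Define $u(\xi)\in W$ by
\begin{equation}
 u_i(\xi)=A_ix+y_{i,1},
 \qquad
 u_j(\xi)=\sum_{h=1}^\ell y_{j,h}\quad(j\ne i).
 \label{eq:decode}
\end{equation}
The target distribution $\mu$ is uniform on the triples with
$\Psi(u(\xi))=1$.

For fixed $(i,x)$, the map $y\mapsto u(\xi)$ is affine and onto $W$. The
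number of admissible $y$ is therefore the same for every $(i,x)$, so
\emph{the pair $(i,x)$ is uniform under $\mu$}. Write $\mu_i$ for $\mu$
conditioned on the label being $i$.

\paragraph{Binary representation.}
Write the label in $\log_2|J|$ bits. Write each $\F_q$-coordinate of a
share as an integer in $\{0,\ldots,q-1\}$, using $\lceil\log_2q\rceil$
bits. The total length $m$ satisfies
\begin{equation}
 k\leq m=\log_2|J|+k+\ell R\lceil\log_2q\rceil\leq kn^{r+4}=n^{r+44}.
 \label{eq:length}
\end{equation}
We decode an arbitrary $m$-bit string by reducing these integers modulo
$q$. Thus $u$ is defined on all of $\bits^m$. Once the label is fixed, it
is an $\F_q$-linear function of the remaining bits. The fields can be
constructed deterministically in time polynomial in $q$ and
$n$~\cite{Sho90}, so the support of $\mu$ is recognizable in time
polynomial in $m$.

\subsection{The Product Sampler}

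\begin{theorem}[Sampling many copies]
\label{thm:easy}
For every $1\leq t\leq n^{1/4}$, there is a decision forest $Q$ of depth
$O_r(\log m)$ such that
\[
 \Ov\bigl(Q(\U_s),\mu^{\otimes t}\bigr)\geq\frac1r-n^{-1/4}.
\]
\end{theorem}

\begin{proof}
We first allow independent uniform \emph{seed symbols} from $\bits$,
$\mathbb Z_r$, and $\F_q$. A uniform element of $K_j$ consists of $j$
such symbols.

\emph{The construction.}
The shared seed contains $x^{(j)}\in\bits^k$ and $v_j\in K_j$ for every
$j\in J$. Put $w_j=A_jx^{(j)}+v_j$. Each of the $t$ blocks also has a
private seed. It contains a label $i\in J$ and, for every $j\in J$,
elements
\[
 c_j\in\mathbb Z_r,\qquad \sigma_j\in K_j,\qquad
 \tau_{j,1},\ldots,\tau_{j,\ell}\in K_j.
\]
For $j\ne i$, let $j^+$ be the cyclic successor of $j$ in
$J\setminus\{i\}$, and define
\[
 \widetilde w_j=w_j\,\sigma_j^r\,\gamma_j^{(c_j-c_{j^+})\bmod r}.
\]
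Write $w_j$ as a sum of $k+j$ terms and $\sigma_j$ as a sum of $j$ terms,
each depending on one seed symbol. Multiplying out gives
$(k+j)j^r\leq\ell$ terms. After padding with zeros, we obtain
$\widetilde w_j=\sum_{h=1}^\ell T_{j,h}$. Given the label, each
$T_{j,h}\in K_j$ depends on at most $r+3$ seed symbols. The block outputs
the label $i$, the string $x=x^{(i)}$, and the shares
\[
 y_{i,1}=v_i,\qquad y_{i,h}=\tau_{i,h}\quad(h\geq2),\qquad
 y_{j,h}=T_{j,h}+\tau_{j,h}-\tau_{j,h+1}\quad(j\ne i),
\]
where $\tau_{j,\ell+1}=\tau_{j,1}$. Thus $u_i=w_i$, and
$u_j=\widetilde w_j$ for $j\ne i$. Each output bit can be found by
reading the label and then at most $r+5$ seed symbols.

\emph{The common success event.}
Let $G$ be the event that $\prod_j\chi_j(w_j)=1$ and that all $\sigma_j$
in all blocks are nonzero. It is independent of the labels. The $w_j$ are
independent and uniform, so
\[
 \Pr[G]\geq\frac1r\bigl(1-(t+1)nq^{-n}\bigr).
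\]
We claim that, conditioned on $G$ and on distinct labels
$i_1,\ldots,i_t$, the output has law
$\mu_{i_1}\otimes\cdots\otimes\mu_{i_t}$.

Since $t<|J|$, some label $j_0$ is unused. For any nonzero values of the
other $w_j$, the number of $w_{j_0}$ satisfying $\prod_j\chi_j(w_j)=1$ is
the same. Hence the pairs $(x^{(i)},v_i)$ for the used labels remain
independent, each uniform subject to $w_i\ne0$.

Now fix the whole shared seed as well. The blocks become independent.
Consider one with label $i$. The differences $(c_j-c_{j^+})_{j\ne i}$ are
uniform subject to having sum zero, and each $\sigma_j^r$ is uniform on
the kernel of $\chi_j$. Therefore $(\widetilde w_j)_{j\ne i}$ is uniform
among the tuples satisfying
\[
 \prod_{j\ne i}\chi_j(\widetilde w_j)
 =\prod_{j\ne i}\chi_j(w_j)=\chi_i(w_i)^{-1}.
\]
For $j\ne i$, the masks $\tau_{j,h}$ make the shares uniform subject to
having sum $\widetilde w_j$. So the block is uniform among the triples in
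the support of $\mu_i$ with $x=x^{(i)}$ and $y_{i,1}=v_i$. This law
depends on the shared seed only through $(x^{(i)},v_i)$. The number of
such triples is the same for every pair with $w_i\ne0$, and is zero for
the other pairs. Averaging over the shared seed proves the claim.

\emph{The overlap.}
Let $P$ be the output law. The labels are independent and uniform under
both $P$ and $\mu^{\otimes t}$. By the claim,
$P(\xi)\geq\Pr[G]\,\mu^{\otimes t}(\xi)$ for every $t$-tuple $\xi$ with
distinct labels. Consequently,
\[
 \Ov(P,\mu^{\otimes t})
 \geq\Pr[G]\left(1-\frac{t^2}{2|J|}\right)
 \geq\frac1r-\frac12n^{-1/4}.
\]
Finally, generate each nonbinary seed symbol from $\lceil4\log_2m\rceil$
uniform bits, reduced modulo $q$ or $r$. There are at most $m^2$ symbols,
and each is within distance $q/m^4\leq m^{-3}$ of uniform. The overlap
changes by at most $1/m$, and the decision depth is $O_r(\log m)$.
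\end{proof}

\section{A Tight Lower Bound for One Copy}
\label{sec:lower}

\subsection{The Constraint on Affine Sources}

We first show that the constraint cannot be favored by an affine subspace
that has two dimensions inside one of the fields. We then show that
Boolean subset sums contain such subspaces.

\begin{lemma}[No cancellation between distinct fields]
\label{lem:affine}
Let $V\subseteq W$ be an $\F_q$-subspace whose projection to some $K_i$
has dimension at least two. If $u$ is uniform on a coset of $V$, then
\[
 \Pr[\Psi(u)=1]\leq\frac1r+\frac1q+\frac R{\sqrt q}.
\]
\end{lemma}

\begin{proof}
Choose $e\in V$ with $e_i\ne0$, and partition the coset into lines
$\{u+\lambda e:\lambda\in\F_q\}$. The component $u_i$ is uniform on at
least $q^2$ values. So at most a $1/q$ fraction of the lines have
$u_i\in\F_qe_i$. Fix any other line, and put
\[
 F_j(X)=\prod_{a=0}^{j-1}\bigl(u_j^{q^a}+e_j^{q^a}X\bigr),
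 \qquad F=\prod_{j\in J}F_j.
\]
The Frobenius map permutes the factors of $F_j$, so $F_j\in\F_q[X]$. For
$\lambda\in\F_q$ we have $F_j(\lambda)=N_j(u_j+\lambda e_j)$, and hence
$\Psi(u+\lambda e)=\chi(F(\lambda))$. If $F=0$, then $\Psi$ vanishes on
the line.

Suppose $F\ne0$. The element $\alpha=-u_i/e_i$ lies in
$K_i\setminus\F_q$. Since $i$ is prime, it has $i$ distinct conjugates,
so it is a simple root of $F_i$. For $j\ne i$, all roots of $F_j$ lie in
$K_j$, and $K_i\cap K_j=\F_q$. Thus $\alpha$ is a simple root of $F$.
Every value of $\Psi$ is zero or an $r$-th root of unity, so
\[
 \mathbf1[\Psi=1]\leq\frac1r\left(1+\sum_{a=1}^{r-1}\Psi^a\right).
\]
Apply Theorem~\ref{thm:weil} to $\chi,\ldots,\chi^{r-1}$, with
$\deg F\leq R$. At most a $1/r+R/\sqrt q$ fraction of this line has
$\Psi=1$.
\end{proof}

\begin{lemma}[Equidistribution of subset sums]
\label{lem:subset-sums}
Put $B=\lceil Rq^2\ln q\rceil$, and let $e^{(1)},\ldots,e^{(M)}\in W$ be
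nonzero, where $M\geq R^2B$. There is a set $T$ of at least two indices
such that, for independent uniform bits $z_h$, the sum
$\sum_{h\in T}z_he^{(h)}$ is within distance $1/q$ of uniform on
$V=\operatorname{span}\{e^{(h)}:h\in T\}$.
\end{lemma}

\begin{proof}
Repeat the following step $RB$ times: among the remaining vectors, select
a basis of their span and remove it. Each step removes at most $R$
vectors, so every selected basis is nonempty. The spans are nested and
have dimensions in $\{1,\ldots,R\}$. Hence $B$ of the bases have the same
span $V$. Let $T$ index their union.

Let $\psi$ be a nontrivial additive character of $V$. Each of the $B$
bases contains a vector $e$ with $\psi(e)\ne1$. For this vector,
$|1+\psi(e)|/2\leq\cos(\pi/q)\leq\exp(-2/q^2)$. By independence,
\[
 \left|\E\,\psi\Bigl(\sum_{h\in T}z_he^{(h)}\Bigr)\right|
 \leq\exp(-2B/q^2)\leq q^{-2R}.
\]
Cauchy--Schwarz and Parseval's identity bound the distance from uniform
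by $|V|^{1/2}q^{-2R}\leq1/q$.
\end{proof}

\subsection{The Lower Bound for Constant-Depth Circuits}

\begin{theorem}[Hardness of one copy]
\label{thm:hard}
Fix $d\geq1$, and let $n$ be sufficiently large in terms of $r$ and $d$.
For every $s$, every circuit $C:\bits^s\to\bits^m$ of depth $d$ and size
$S\leq2^{n^{1/(3d)}}$ satisfies
\[
 \Ov\bigl(C(\U_s),\mu\bigr)\leq\frac1r+3n^{-1/4}.
\]
\end{theorem}

\begin{proof}
Let $X(z)\in\bits^k$ be the $x$-part of $C(z)$. Call a string $x$
\emph{light} if $\Pr[X(\U_s)=x]\leq2^{-k/2}$. At most $2^{k/2}$ strings
are not light, and $x$ is uniform under $\mu$. By
Eqn.~\eqref{eq:overlap},
\begin{equation}
 \Ov\bigl(C(\U_s),\mu\bigr)
 \leq\Pr_z\bigl[X(z)\text{ is light and }\Psi(u(C(z)))=1\bigr]+2^{-k/2}.
 \label{eq:light}
\end{equation}
Generate $z$ as a uniform completion of a $p$-random restriction $\rho$,
where $p=n^{17}/k$. Call $\rho$ \emph{good} if the following hold.
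\begin{enumerate}
\item Every output bit of $C|_\rho$ is a constant or a literal.
\item The label and all the shares $y_{j,1}$ are constant.
\item At most $kpn^{3/4}$ bits of $X|_\rho$ are nonconstant.
\item The map $X|_\rho$ depends on more than $kp/8$ variables.
\end{enumerate}

\emph{Bad restrictions contribute little.}
Apply Lemma~\ref{lem:switching} with
$w=\lceil n^{1/(3d)}+2\log_2m\rceil$. For large $n$ we have
$(2C_0w)^d\leq\sqrt n$. Also $S2^{-w}\leq m^{-2}\leq p^2$. Every output
bit $f$ therefore satisfies
\[
 \Pr[\DT(f|_\rho)\geq a]\leq2(p\sqrt n)^a\qquad(a=1,2).
\]
By Eqn.~\eqref{eq:length}, the first condition fails with probability at
most $2mp^2n\leq2n^{r+39}/k=2/n$. The second concerns at most $n^3$ bits,
so it fails with probability at most $2n^3p\sqrt n\leq1/n$. By Markov's
inequality, the third fails with probability at most $2n^{-1/4}$.

For the fourth, let $z'$ be a second completion of $\rho$. Summing
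Eqn.~\eqref{eq:sse} over the preimages of the light strings gives
\[
 \Pr[X(z)\text{ is light and }X(z')=X(z)]\leq2^{-kp/4}.
\]
If $X|_\rho$ depends on at most $kp/8$ variables, then $X(z')=X(z)$ has
probability at least $2^{-kp/8}$ given $\rho$ and $z$. So the probability
that $X(z)$ is light and the fourth condition fails is at most
$2^{-kp/8}$. Altogether,
\begin{equation}
 \Pr[X(z)\text{ is light and }\rho\text{ is not good}]
 \leq\frac3n+2n^{-1/4}+2^{-kp/8}.
 \label{eq:bad}
\end{equation}

\emph{Good restrictions do not favor the constraint.}
Fix a good $\rho$, and let $i$ be its constant label. Each output bit is
$0$, $1$, $z_h$, or $1-z_h$ for a free variable $z_h$. Since decoding is
linear, there are $u^{(0)},e^{(h)}\in W$ with
\[
 u(C(z))=u^{(0)}+\sum_{h\text{ free}}z_he^{(h)}.
\]
Let $I_h$ be the set of positions of $X|_\rho$ that depend on $z_h$.
These sets are disjoint. More than $kp/8$ of them are nonempty, and their
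total size is at most $kpn^{3/4}$. Hence the set
\[
 H=\{h:1\leq|I_h|\leq16n^{3/4}\}
\]
has at least $kp/16=n^{17}/16$ elements.

The share $y_{i,1}$ is constant. By Eqn.~\eqref{eq:decode}, the
$K_i$-component of $e^{(h)}$ is therefore $\sum_{g\in I_h}\pm a_{i,g}$.
Since $32n^{3/4}\leq\Delta$, these components are nonzero and pairwise
linearly independent for $h\in H$. Moreover,
$R^2B=O(n^{16}\log n)\leq|H|$, so Lemma~\ref{lem:subset-sums} applies to
$(e^{(h)})_{h\in H}$. It gives a set $T$ and a subspace $V$. As
$|T|\geq2$, the projection of $V$ to $K_i$ has dimension at least two.

For every fixing of the free variables outside $T$, the vector $u(C(z))$
is within distance $1/q$ of uniform on a coset of $V$.
Lemma~\ref{lem:affine} now yields
\begin{equation}
 \Pr\bigl[\Psi(u(C(z)))=1\bigm|\rho\bigr]
 \leq\frac1r+\frac2q+\frac2{\sqrt n}.
 \label{eq:good}
\end{equation}
Substitute Eqn.~\eqref{eq:bad} and Eqn.~\eqref{eq:good} into
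Eqn.~\eqref{eq:light}. For large $n$, the terms other than $1/r$ sum to
at most $3n^{-1/4}$.
\end{proof}

\subsection{Failure of Direct Products}

\begin{corollary}[No amplification from polynomially many copies]
\label{cor:failure}
Fix $r\geq2$ and $d\geq2$, and put $c=1/(5(r+44))$. For all sufficiently
large $n$, the distribution $\mu$ of Section~\ref{sec:definition} has the
following properties, where $t_0=\lfloor m^c\rfloor$.
\begin{enumerate}
\item For every $t\geq1$, every depth-$d$ circuit of size at most
 $2^{m^{c/d}}$ has overlap at most $1/r+m^{-c}$ with $\mu^{\otimes t}$.
\item For every $1\leq t\leq t_0$, some forest of depth $O_r(\log m)$ has
 overlap at least $1/r-m^{-c}$ with $\mu^{\otimes t}$.
\item For every $t\geq1$, some forest of depth $O_r(\log m)$ has overlap
 at least $(2r)^{-\lceil t/t_0\rceil}$ with $\mu^{\otimes t}$.
\end{enumerate}
The forests are depth-two circuits of size $t\cdot m^{O_r(1)}$.
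\end{corollary}

\begin{proof}
Eqn.~\eqref{eq:length} gives $m^c\leq n^{1/5}$. The first assertion
follows by projecting onto one block and applying
Theorem~\ref{thm:hard}. The second follows from Theorem~\ref{thm:easy}.
For the third, divide the blocks into $\lceil t/t_0\rceil$ groups of size
at most $t_0$, sample the groups independently, and use
Eqn.~\eqref{eq:overlap}.
\end{proof}

The obstruction persists if the copies are combined by a further
polynomial-size $\AC$ circuit $g$, which may use additional random bits.
For $t\leq t_0$, composing $g$ with our sampler gives a polynomial-size
$\AC$ sampler of overlap at least $1/r-m^{-c}$ with
$g(\mu^{\otimes t})$.

\section{Amplification after a Polynomial Delay}
\label{sec:forest}

\subsection{A Direct Product Theorem for Decision Forests}

The product sampler has a hidden state that is shared by all blocks. In a
decision forest, the useful part of such a state can be fixed by fixing
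the answers to the queries of a few random blocks. When $t$ is much
larger than $mD$, this barely disturbs the other blocks.

\begin{theorem}[Direct products for decision forests]
\label{thm:forest}
Let $m,D,t\geq1$, let $\mu$ be any distribution on $\bits^m$, and let
$\pi$ be a product distribution on $\bits^s$. Let $Q=(Q_1,\ldots,Q_t)$ be
a depth-$D$ forest with $m$ output bits in each block. Suppose that
\[
 \|Q_i(\pi|_A)-\mu\|_{\Tv}\geq\delta>0
\]
for every $i$ and every subcube $A$ with $\pi(A)>0$, where $\pi|_A$ is
$\pi$ conditioned on $A$. Then
\[
 \Ov\bigl(Q(\pi),\mu^{\otimes t}\bigr)
 \leq\exp\left(-\frac{\delta^4t}{6mD}\right).
\]
\end{theorem}

\begin{proof}
Put $P=Q(\pi)$, $M=\mu^{\otimes t}$, and $\omega=\Ov(P,M)$. We may assume
$\omega>0$. Let $L=\ln(1/\omega)$. Using the weights of~\cite{Zho26},
define a distribution on the support of $\pi$ by
\[
 \nu(z)=\frac{\pi(z)}\omega\cdot
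 \frac{\min\{P(Q(z)),M(Q(z))\}}{P(Q(z))}.
\]
Then $\nu\leq\pi/\omega$ and $Q(\nu)\leq M/\omega$ pointwise. Hence
$\KL(\nu\Vert\pi)\leq L$ and $\KL(Q(\nu)\Vert M)\leq L$.

Let $a=\lfloor2L/\delta^2\rfloor+1$. Draw $z\sim\nu$ and independent
uniform block indices $i_1,\ldots,i_a$. Let $T_h$ list the answers
received when the $m$ trees of block $i_h$ are run on $z$, padded to $mD$
bits. The history $H_h=(i_1,T_1,\ldots,i_h,T_h)$ determines a subcube
$A_h$, with $A_0=\bits^s$. Given this history, $z$ has law $\nu|_{A_h}$.
If $z$ were drawn from $\pi$ instead, its conditional law would be
$\pi|_{A_h}$. Put
\[
 \alpha_{h,i}=Q_i(\nu|_{A_h}),\qquad \beta_{h,i}=Q_i(\pi|_{A_h}).
\]
Below, $h$ is uniform in $\{0,\ldots,a-1\}$, the index $i$ is uniform in
$\{1,\ldots,t\}$, and the history is generated from $\nu$.

The laws of $H_a$ under $\nu$ and under $\pi$ have relative entropy at
most $L$. Expand it into $a$ steps by the chain rule. Since
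$(i_{h+1},T_{h+1})$ determines the output of block $i_{h+1}$, data
processing gives
\begin{equation}
 \E\KL(\alpha_{h,i}\Vert\beta_{h,i})\leq\frac La\leq\frac{\delta^2}2.
 \label{eq:seed-side}
\end{equation}
The indices are independent of $z$, and the answers in $H_h$ occupy $hmD$
bits. So the mutual information $I(Q(z);H_h)$ is at most $hmD$. For each
fixed $h$,
\[
 \E_{H_h}\KL\bigl(Q(\nu|_{A_h})\Vert M\bigr)
 =\KL(Q(\nu)\Vert M)+I(Q(z);H_h)\leq L+hmD.
\]
By Eqn.~\eqref{eq:superadditive} and $h\leq2L/\delta^2$, it follows that
\begin{equation}
 \E\KL(\alpha_{h,i}\Vert\mu)
 \leq\frac Lt\left(1+\frac{2mD}{\delta^2}\right)
 \leq\frac{3LmD}{\delta^2t}.
 \label{eq:output-side}
\end{equation}

By hypothesis, $\beta_{h,i}$ is always $\delta$-far from $\mu$. The
triangle inequality and Pinsker's inequality give
\[
 \delta^2
 \leq2\|\alpha_{h,i}-\beta_{h,i}\|_{\Tv}^2+2\|\alpha_{h,i}-\mu\|_{\Tv}^2
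 \leq\KL(\alpha_{h,i}\Vert\beta_{h,i})+\KL(\alpha_{h,i}\Vert\mu).
\]
Take expectations and apply Eqn.~\eqref{eq:seed-side} and
Eqn.~\eqref{eq:output-side}. This yields
$\delta^2/2\leq3LmD/(\delta^2t)$, that is, $L\geq\delta^4t/(6mD)$.
\end{proof}

Fixing seed bits preserves decision depth and locality, and leaves the
other bits independent with the same biases. The hypothesis therefore
holds whenever $\mu$ is $\delta$-far from the relevant class of
samplers. This proves Eqn.~\eqref{eq:intro-forest} for depth-$D$ forests
and for $D$-local maps, with either uniform seeds or arbitrary binary
product seeds.

\subsection{The Dependence on Block Length}

\begin{corollary}[Polynomial dependence is necessary and sufficient]
\label{cor:delay}
Let $\mu$, $c$, and $t_0$ be as in Corollary~\ref{cor:failure}. There is
a constant $C_r$ such that, for all sufficiently large $n$, all integers
$C_r\log m\leq D\leq m^{c/3}$, and all $t\geq1$,
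\[
 (2r)^{-\lceil t/t_0\rceil}
 \leq\sup_Q\Ov\bigl(Q(\U_s),\mu^{\otimes t}\bigr)
 \leq\exp\left(-\frac t{486\,mD}\right),
\]
where the supremum is over depth-$D$ forests of any seed length. For
$t\leq t_0$, the supremum is within $m^{-c}$ of $1/r$.
\end{corollary}

\begin{proof}
One block of a depth-$D$ forest is a depth-two circuit of size at most
$m(2^D+1)\leq2^{m^{c/2}}$. By Corollary~\ref{cor:failure}, its overlap
with $\mu$ is at most $1/r+m^{-c}\leq2/3$. Theorem~\ref{thm:forest} with
$\delta=1/3$ gives the displayed upper bound. Projection onto one block
gives the upper bound $1/r+m^{-c}$. Both lower bounds are in
Corollary~\ref{cor:failure}.
\end{proof}

\end{document}
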